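\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz-cd}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\AK}{\mathfrak A_{\mathcal K}}
\newcommand{\uE}{\underline E}

\begin{document}

\title[The strong relative Novikov conjecture]{A short proof of the strong relative Novikov conjecture for coarsely embeddable groups}
\author{Claude}
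\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Tian, Xie and Yu that the $\gamma$-reduced relative Baum--Connes assembly map is injective for every homomorphism between countable groups that coarsely embed into Hilbert space.
\end{abstract}

\maketitle

\section{Introduction}

The Novikov conjecture predicts the homotopy invariance of the higher signatures of closed oriented manifolds. Its relative version makes the same prediction for manifolds with boundary and homotopy equivalences of pairs. For a fundamental group $G$, the first conjecture follows from injectivity of the Baum--Connes assembly map
\[
\mu_G\colon K_*^G(\uE G)\to K_*(C_r^*(G)),
\]
which holds when $G$ coarsely embeds into Hilbert space \cite{Yu00,STY}. The second leads to an assembly map attached to a homomorphism $h\colon G\to\Gamma$, with values in the $K$-theory of a mapping cone \cite{CWY}. Kubota \cite{Ku} and Deng, Tian, Xie and Yu \cite{DTXY} obtained injectivity results for such maps under hypotheses on $\Gamma$ and on the kernel of $h$.

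Tian, Xie and Yu \cite{TXY} introduced a new target for the relative assembly map. From a $\gamma$-element of $G$ they built an asymptotic morphism $h_\gamma$ from $C_0(\mathbb R^2)\otimes C_r^*(G)$ to the stabilization of $C_r^*(\Gamma)$. Writing $C^*_\gamma(G,\Gamma)$ for its mapping cone, they proved the following theorem. The purpose of this article is to give a simpler proof of it.

\begin{thm}[{\cite[Theorem 1.2]{TXY}}]\label{thm:main}
Let $G$ and $\Gamma$ be countable discrete groups that coarsely embed into Hilbert space. Then for every homomorphism $h\colon G\to\Gamma$ the relative assembly map
\[
\mu_\gamma\colon K_*^{G,\Gamma}(\uE G,\uE\Gamma)\to K_*(C^*_\gamma(G,\Gamma))
\]
is injective.
\end{thm}

Let us describe the difficulty. The map $\mu_\gamma$ belongs to a commutative diagram with exact rows
\begin{equation}\label{eq:ladder}
\begin{tikzcd}[column sep=2.4em]
K_{i+1}^G(\uE G)\ar[r,"(h_\gamma^L)_*"]\ar[d,"\mu_G"]&
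K_{i+1}^\Gamma(\uE\Gamma)\ar[r,"\iota"]\ar[d,"\mu_\Gamma"]&
K_i^{G,\Gamma}(\uE G,\uE\Gamma)\ar[r,"\rho"]\ar[d,"\mu_\gamma"]&
K_i^G(\uE G)\ar[d,"\mu_G"]\\
K_{i+1}(C_r^*(G))\ar[r,"(h_\gamma)_*"]&
K_{i+1}(C_r^*(\Gamma))\ar[r,"\iota"]&
K_i(C^*_\gamma(G,\Gamma))\ar[r,"\rho"]&
K_i(C_r^*(G)).
\end{tikzcd}
\end{equation}
The five lemma would apply if $\mu_G$ were surjective, but this is not available. The proof in \cite{TXY} therefore introduces a second family of mapping cones, with coefficients in a proper algebra. It transfers the problem to these cones by means of relative Bott and Dirac asymptotic morphisms.

Our observation is that one can stay in \eqref{eq:ladder}. In place of surjectivity of $\mu_G$, the diagram chase needs only the equality
\begin{equation}\label{eq:range}
\im\,(h_\gamma)_*=\im\big((h_\gamma)_*\circ\mu_G\big),
\end{equation}
and this follows from a statement about $G$ alone. Indeed, $(h_\gamma)_*$ is the composition of a map
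\[
\Phi_*\colon K_*(C_r^*(G))\to K_*(C^*_{\max}(G)),
\]
which does not depend on $h$, with the map induced by $h\colon C^*_{\max}(G)\to C_r^*(\Gamma)$. Since $\Phi_*$ factors through a proper algebra, it has the same image as $\Phi_*\circ\mu_G$ (Proposition \ref{prop:key}).

Thus relative algebras with coefficients and relative Bott and Dirac maps are not needed. The map $\Phi$ also shortens the construction of $\mu_\gamma$, which we give in full. There is no passage through $G\times\Gamma$, and every map between mapping cones comes from a strictly commutative square of $*$-homomorphisms. No result of \cite{TXY} is used, and the groups need not be finitely generated. As in \cite{TXY}, the geometric input is Tu's theorem on the existence of $\gamma$-elements \cite{Tu05}.

The definitions of $C^*_\gamma(G,\Gamma)$ and $\mu_\gamma$ are due to \cite{TXY}. Passing from $C_r^*(G)$ to $C^*_{\max}(G)$ by Fell absorption is an idea from Cuntz's work on $K$-amenability \cite{Cu}. Proposition \ref{prop:key} is a version of the Dirac--dual Dirac argument of Kasparov and Tu \cite{Ka,Tu99}, which identifies the image of $\mu_G$ with the image of $\gamma$.

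Section \ref{sec:pre} collects background material. Section \ref{sec:gamma} defines $\Phi$ and $C^*_\gamma(G,\Gamma)$ and proves \eqref{eq:range}. Section \ref{sec:assembly} constructs $\mu_\gamma$ and the diagram \eqref{eq:ladder}, and Section \ref{sec:main} contains the diagram chase.

\section{Preliminaries}\label{sec:pre}

In this section we fix notation and state the standard results that we use. Groups are countable and discrete, and tensor products are minimal. We write $\Sigma^kD=C_0(\mathbb R^k)\otimes D$ and $\Sigma^k=C_0(\mathbb R^k)$. Let $U$ be the left translation representation of $G$ on $H=\bigoplus_{n=1}^\infty\ell^2(G)$, and let $\cK=\cK(H)$ with the action $\Ad U$. The quotient map $C^*_{\max}(G)\to C_r^*(G)$, and the maps obtained from it by tensoring and restricting, are denoted by $\lambda$.

\subsection{Localization algebras}\label{sec:loc}

Realize $\uE G$ as the union of the Rips complexes $P_s(G)$ for a proper left invariant metric. Its points are the finitely supported probability measures on $G$. Let $X_G$ be the countable set of those measures $x$ that take rational values and satisfy $x(e)>0$. Put
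\[
\cK_G=\cK\big(\ell^2(X_G\times\mathbb N)\big),\qquad \cU_G=C_{buc}([0,\infty),\cK_G),
\]
where $C_{buc}$ stands for bounded uniformly continuous functions. We view elements of $\cK_G$ as $X_G\times X_G$ matrices of operators on $\ell^2(\mathbb N)$.

\begin{defn}
For $g\in G$, let $L_g$ be the space of all $T\in\cU_G$ such that
\begin{enumerate}
\item[(a)] there is a finite set $F\subset G$, independent of $\tau$, with $T(\tau)_{x,y}=0$ unless $x$ and $y$ are supported in $F$;
\item[(b)] $\sup\{\|x-gy\|_{\ell^1}: T(\tau)_{x,y}\neq0\}\to0$ as $\tau\to\infty$.
\end{enumerate}
We have $L_gL_k\subset L_{gk}$ and $L_g^*=L_{g^{-1}}$. The \emph{localization algebras}
\[
L_r(G)\subset\cU_G\otimes C_r^*(G)\quad\text{and}\quad L_{\max}(G)\subset\cU_G\otimes C^*_{\max}(G)
\]
are the closed linear spans of the elements $T\otimes g$ with $g\in G$ and $T\in L_g$. Evaluation at $\tau=0$ is denoted by $\ev$.
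\end{defn}

These are the usual algebras written in coordinates. Indeed, let $E_s=\ell^2((X_G\cap P_s(G))\times\mathbb N)$. Placing the vector $\delta_{x,n}\otimes\delta_k$ at the point $kx$ makes $E_s\otimes\ell^2(G)$ an admissible module over $P_s(G)$. The invariant locally compact operators of finite propagation on it are the finite sums $\sum T_g\otimes g$, where $T_g\in\cK(E_s)$ and $g$ acts by the right regular representation. Condition (b) says that the propagation tends to zero. Hence $L_r(G)$ and $L_{\max}(G)$ are the inductive limits over $s$ of $C_L^*(P_sG)^G$ and $C^*_{\max,L}(P_sG)^G$.

\begin{thm}[{\cite{Yu97,KY}; see also \cite[Section 2]{DTXY}}]\label{thm:loc}
There is an isomorphism $K_*(L_r(G))\cong K_*^G(\uE G)$ under which $\ev\colon L_r(G)\to\cK_G\otimes C_r^*(G)$ induces $\mu_G$. The map $\lambda\colon L_{\max}(G)\to L_r(G)$ induces an isomorphism on $K$-theory.
\end{thm}

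The second assertion is elementary. For fixed $s$ and large $\tau$, condition (b) confines $g$ to a finite set depending only on $s$. So the two completions at scale $s$ agree modulo the functions vanishing at infinity, and these form a contractible ideal in each.

\subsection{Asymptotic morphisms and mapping cones}

An \emph{asymptotic morphism} $\phi\colon A\dashrightarrow D$ is a $*$-homomorphism
\[
A\to C_b([1,\infty),D)/C_0([1,\infty),D),\qquad a\mapsto[\phi_t(a)].
\]
It induces a map $\phi_*\colon K_*(A)\to K_*(D)$ that depends only on its homotopy class. For separable algebras, the composition of $\phi$ with $\psi\colon D\dashrightarrow D'$ is represented by $\psi_{u(t)}\circ\phi_t$, where the representatives are taken equicontinuous and $u$ is any continuous function that increases fast enough. All these choices are homotopic, equivariantly so if $\phi$ and $\psi$ are equivariant, and they induce $\psi_*\phi_*$. See \cite{CH,GHT}.

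We call $\phi$ \emph{uniform} if it takes values in
\[
\mathfrak A(D)=C_{buc}([1,\infty),D)/C_0([1,\infty),D).
\]
When $A$ is separable, this can be arranged within the homotopy class by slowing down the parameter. Put $\AK(D)=\mathfrak A(\cK\otimes D)$, and fix a rank one projection $p\in\cK$. The next lemma is well known (see \cite[Section 12.4]{WY}, and compare \cite{Na}).

\begin{lem}\label{lem:swindle}
For every $C^*$-algebra $D$, the natural map $\theta\colon D\to\AK(D)$, $a\mapsto[p\otimes a]$, induces an isomorphism on $K$-theory.
\end{lem}

\begin{proof}
The ideal $C_0([1,\infty),\cK\otimes D)$ is contractible, and evaluation at $1$ is left inverse to the inclusion of the constant functions. So it suffices to show that
\[
J=\{f\in C_{buc}([1,\infty),\cK\otimes D): f(1)=0\}
\]
has zero $K$-theory. Extend each $f\in J$ by zero to $\mathbb R$, and put $(S_cf)(t)=f(t-c)$ for $c\geq0$. By uniform continuity, $S_1$ is homotopic to the identity. Choose isometries $v_0,v_1,\dots$ of $H$ with $\sum v_nv_n^*=1$. The sum $\Theta(f)=\sum_{n\geq0}v_nS_n(f)v_n^*$ is finite at each $t$ and defines an endomorphism of $J$. It is the orthogonal sum of $\Ad v_0$ and $\Ad w\circ\Theta\circ S_1$, where $w$ is the isometry $\sum v_{n+1}v_n^*$. Hence $\Theta_*=\id+\Theta_*$, and $K_*(J)=0$.
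\end{proof}

From now on we identify the $K$-theory of $\Sigma^2D$, $\cK\otimes D$ and $\AK(D)$ with that of $D$. The tautological asymptotic morphism $\AK(D)\dashrightarrow\cK\otimes D$ induces a left inverse of $\theta_*$, hence its inverse. Therefore a uniform asymptotic morphism $A\dashrightarrow\cK\otimes D$ induces the same map as the corresponding $*$-homomorphism $A\to\AK(D)$.

The \emph{mapping cone} of a $*$-homomorphism $\phi\colon A\to D$ is
\[
C_\phi=\{(a,f)\in A\oplus C_0([0,1),D): f(0)=\phi(a)\}.
\]
It has an exact sequence, natural for commutative squares,
\begin{equation}\label{eq:cone}
K_{i+1}(A)\xrightarrow{\phi_*}K_{i+1}(D)\xrightarrow{\iota}K_i(C_\phi)\xrightarrow{\rho}K_i(A)\xrightarrow{\phi_*}K_i(D).
\end{equation}

\subsection{$KK$-theory and $E$-theory}

For a separable $G$-$C^*$-algebra $B$, let $B\rtimes G$ be the maximal crossed product, and let
\[
\mu^B\colon K_*^G(\uE G;B)\to K_*(B\rtimes G)
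\]
be the maximal assembly map. We write $\mu_{\max}=\mu^{\mathbb C}$, so that $\mu_G=\lambda_*\mu_{\max}$. A class $x\in KK^G(B,B')$ induces a map $x_*\colon K_*^G(\uE G;B)\to K_*^G(\uE G;B')$ and, by descent, a map $j(x)\colon K_*(B\rtimes G)\to K_*(B'\rtimes G)$. We use the following standard facts.
\begin{enumerate}
\item[(F1)] $j(x)\circ\mu^B=\mu^{B'}\circ x_*$, since descent respects Kasparov products \cite{Ka}.
\item[(F2)] If $B$ is proper, then $B\rtimes G=B\rtimes_rG$ and $\mu^B$ is an isomorphism \cite{KS,CEM}.
\item[(F3)] If $x$ is invertible in $KK^F(B,B')$ for every finite subgroup $F\subset G$, then $x_*$ is an isomorphism \cite{CEO}.
\item[(F4)] An equivariant asymptotic morphism $\phi\colon B\dashrightarrow B'$ descends to an asymptotic morphism $B\rtimes G\dashrightarrow B'\rtimes G$, $ag\mapsto[\phi_t(a)g]$, and this defines a functor on $E^G$ \cite{GHT}. If $\phi$ represents the image of $x$ under the canonical functor $KK^G\to E^G$, then its descent induces $j(x)$.
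\end{enumerate}
The last assertion follows from the universal property of $KK^G$ \cite{Th}: the two constructions give functors on $KK^G$ that agree on equivariant $*$-homomorphisms.

We identify $\Sigma^2$ and $\cK$ with $\mathbb C$ in $KK^G$ by Bott periodicity and Morita equivalence. Under descent these become the identifications of $K$-groups made above, once $\cK\rtimes G$ is identified with $\cK\otimes C^*_{\max}(G)$ by $kg\mapsto kU_g\otimes g$.

\section{Relative $\gamma$-reduced group $C^*$-algebras}\label{sec:gamma}

In this section we construct $\Phi$, use it to define $C^*_\gamma(G,\Gamma)$, and determine the image of $\Phi_*$.

\begin{defn}
A \emph{$\gamma$-element} for $G$ is a Kasparov product $\gamma=b\otimes_{\cA}d$ whose restriction to each finite subgroup is $1$, where $\cA$ is a separable proper $G$-$C^*$-algebra, $b\in KK^G(\mathbb C,\cA)$ and $d\in KK^G(\cA,\mathbb C)$.
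\end{defn}

Allowing $b$ and $d$ to be odd gives the same notion, since $\cA$ can be suspended. By (F3), the map $\gamma_*=d_*b_*$ is an automorphism of $K_*^G(\uE G)$.

\begin{thm}[Tu \cite{Tu05}]\label{thm:Tu}
Every countable group that coarsely embeds into Hilbert space has a $\gamma$-element.
\end{thm}

In the rest of this section and in the next, assume that $G$ has a $\gamma$-element. We may suppose that the images of $b$ and $d$ in $E^G$ are represented by equivariant asymptotic morphisms
\[
\beta\colon\Sigma^2\dashrightarrow\cA,\qquad\alpha\colon\cA\dashrightarrow\cK.
\]
To arrange this, write $\gamma$ as a product of odd classes over a proper algebra $\cA_0$, put $\cA=\Sigma\cA_0\otimes\cK$, and apply the Connes--Higson construction \cite[Section 7]{HK} to the two classes. Because $\cA_0$ is proper, a cut-off function and equivariant stabilization embed the underlying modules in $H\otimes\cA_0$ and $H$. These are the representatives used in \cite{TXY}, but any others will do.

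Fix a uniform equivariant asymptotic morphism $(\gamma_t)\colon\Sigma^2\dashrightarrow\cK$ in the equivariant homotopy class of the composition of $\beta$ and $\alpha$.

\begin{lem}\label{lem:Fell}
For every $C^*$-algebra $R$ there is a $*$-homomorphism, natural in $R$,
\[
\Phi_R\colon\Sigma^2R\otimes C_r^*(G)\to\AK(R\otimes C^*_{\max}(G)),\qquad
f\otimes a\otimes g\mapsto[\gamma_t(f)U_g\otimes a\otimes g].
\]
\end{lem}

\begin{proof}
Represent $C^*_{\max}(G)$ faithfully on a Hilbert space. By Fell's absorption principle, $g\mapsto U_g\otimes g$ is unitarily equivalent to a multiple of the regular representation, so it extends to $C_r^*(G)$. Tensoring with $R$ gives a $*$-homomorphism
\[
\delta\colon R\otimes C_r^*(G)\to M:=\mathcal B(H)\otimes R^+\otimes C^*_{\max}(G),\qquad a\otimes g\mapsto U_g\otimes a\otimes g,
\]
where $R^+$ is the unitization. Equivariance of $(\gamma_t)$ means that $\|\gamma_t(f)U_g-U_g\gamma_t(f)\|\to0$. Hence $\delta$ and $f\mapsto[\gamma_t(f)\otimes1\otimes1]$ have commuting ranges in $\mathfrak A(M)$. As $\Sigma^2$ is nuclear, their product is a $*$-homomorphism on $\Sigma^2R\otimes C_r^*(G)$. It is given on generators by the stated formula. This shows that it is natural, and that it takes values in the closed subalgebra $\AK(R\otimes C^*_{\max}(G))$ of $\mathfrak A(M)$.
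\end{proof}

Write $\Phi=\Phi_{\mathbb C}$. A homomorphism $h\colon G\to\Gamma$ induces $h\colon C^*_{\max}(G)\to C_r^*(\Gamma)$, and we put
\[
h_\gamma=\AK(h)\circ\Phi\colon\Sigma^2C_r^*(G)\to\AK(C_r^*(\Gamma)).
\]
Thus $h_\gamma(f\otimes g)=[\gamma_t(f)U_g\otimes h(g)]$, which is the formula that defines $h_\gamma$ in \cite[Section 3]{TXY}.

\begin{defn}[\cite{TXY}]
The \emph{relative $\gamma$-reduced group $C^*$-algebra} is the mapping cone $C^*_\gamma(G,\Gamma)=C_{h_\gamma}$.
\end{defn}

The following proposition is the main step of the proof.

\begin{prop}\label{prop:key}
The map $\Phi_*\colon K_*(C_r^*(G))\to K_*(C^*_{\max}(G))$ and the assembly maps of $G$ have the following properties:
\begin{enumerate}
\item $\Phi_*\circ\mu_G=\mu_{\max}\circ\gamma_*$;
\item $\mu_G$ is injective;
\item $\im\Phi_*=\im(\Phi_*\circ\mu_G)$.
\end{enumerate}
In particular, \eqref{eq:range} holds for every homomorphism $h\colon G\to\Gamma$.
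\end{prop}

\begin{proof}
By (F2) we have $\cA\rtimes G=\cA\rtimes_rG$, so $C_r^*(G)$ maps to the multiplier algebra of $\cA\rtimes G$. Its image commutes asymptotically with each $\beta_t(f)$. As in Lemma \ref{lem:Fell}, nuclearity of $\Sigma^2$ gives an asymptotic morphism
\[
\bar\beta\colon\Sigma^2C_r^*(G)\dashrightarrow\cA\rtimes G,\qquad f\otimes g\mapsto[\beta_t(f)g],
\]
and $\bar\beta\circ\lambda$ is the descent of $\beta$. The descent of $\alpha$ is
\[
\bar\alpha\colon\cA\rtimes G\dashrightarrow\cK\otimes C^*_{\max}(G),\qquad ag\mapsto[\alpha_t(a)U_g\otimes g].
\]
By (F4), $\bar\beta_*\lambda_*=j(b)$ and $\bar\alpha_*=j(d)$. So (F1) and (F2) give a commutative diagram
\[
\begin{tikzcd}
K_*^G(\uE G)\ar[r,"b_*"]\ar[d,"\mu_G"]&K_*^G(\uE G;\cA)\ar[r,"d_*"]\ar[d,"\mu^{\cA}","\cong"']&K_*^G(\uE G)\ar[d,"\mu_{\max}"]\\
K_*(C_r^*(G))\ar[r,"\bar\beta_*"]&K_*(\cA\rtimes G)\ar[r,"\bar\alpha_*"]&K_*(C^*_{\max}(G)).
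\end{tikzcd}
\]

The bottom row composes to $\Phi_*$. Indeed, when $u$ increases fast enough, the composition of $\bar\beta$ and $\bar\alpha$ is given by
\[
f\otimes g\mapsto[\alpha_{u(t)}(\beta_t(f))U_g\otimes g].
\]
This is the formula for $\Phi$ with $(\gamma_t)$ replaced by an equivariantly homotopic asymptotic morphism. The proof of Lemma \ref{lem:Fell}, with $C_b$ in place of $C_{buc}$, applies equally to the homotopy $\Sigma^2\dashrightarrow C([0,1],\cK)$. It yields a homotopy from this composition to $\Phi$.

The top row composes to the automorphism $\gamma_*$, which proves (1). In particular $b_*$ is injective, so the left square proves (2). Since $\mu^{\cA}$ is surjective, the right square gives
\[
\im\Phi_*\subset\im\bar\alpha_*\subset\im\mu_{\max}=\im(\mu_{\max}\circ\gamma_*)=\im(\Phi_*\circ\mu_G),
\]
which proves (3). Finally, \eqref{eq:range} follows from (3) because $(h_\gamma)_*=h_*\circ\Phi_*$.
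\end{proof}

\section{Relative $K$-homology and the relative assembly map}\label{sec:assembly}

In this section we construct $\mu_\gamma$ and the diagram \eqref{eq:ladder} for a homomorphism $h\colon G\to\Gamma$.

\subsection{Relative $K$-homology}

Pushing measures forward along $h$ is equivariant, does not increase $\ell^1$-distances, and sends $X_G$ into $X_\Gamma$. Choose an injection $\nu\colon X_G\times\mathbb N\to\mathbb N$ and define an isometry
\[
V\colon\ell^2(X_G\times\mathbb N)\to\ell^2(X_\Gamma\times\mathbb N),\qquad V\delta_{x,n}=\delta_{h(x),\nu(x,n)}.
\]
Then $VL_gV^*\subset L_{h(g)}$. Hence $\Ad V\otimes h\colon\cU_G\otimes C^*_{\max}(G)\to\cU_\Gamma\otimes C_r^*(\Gamma)$ restricts to a $*$-homomorphism $h_L\colon L_{\max}(G)\to L_r(\Gamma)$. The \emph{relative $K$-homology} is
\[
K_*^{G,\Gamma}(\uE G,\uE\Gamma)=K_*(C_{h_L}).
\]
Since mapping cones and $K$-theory commute with inductive limits, this is the limit over Rips complexes used in \cite[Section 4.1]{TXY}.

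\subsection{The relative assembly map}

For $T\in L_g$, the map $\Phi_{\cU_G}$ sends $f\otimes(T\otimes g)$ to $[\gamma_t(f)U_g\otimes(T\otimes g)]$. It therefore restricts to a $*$-homomorphism
\[
\Phi_L\colon\Sigma^2L_r(G)\to\AK(L_{\max}(G)).
\]

\begin{lem}\label{lem:PhiL}
The map $\Phi_L$ induces an isomorphism on $K$-theory.
\end{lem}

\begin{proof}
We use naturality of $\Phi_R$ in $R$. Applied to $\ev\colon\cU_G\to\cK_G$, it gives $\AK(\ev)\circ\Phi_L=\Phi_{\cK_G}\circ\ev$. Applied to a rank one corner $\mathbb C\to\cK_G$, it gives $(\Phi_{\cK_G})_*=\Phi_*$. By Theorem \ref{thm:loc} and Proposition \ref{prop:key}(1),
\[
\mu_G\circ\lambda_*\circ(\Phi_L)_*=\lambda_*\circ\Phi_*\circ\mu_G=\lambda_*\circ\mu_{\max}\circ\gamma_*=\mu_G\circ\gamma_*.
\]
As $\mu_G$ is injective, $\lambda_*\circ(\Phi_L)_*=\gamma_*$. Both $\gamma_*$ and $\lambda_*\colon K_*(L_{\max}(G))\to K_*(L_r(G))$ are isomorphisms, so the lemma follows.
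\end{proof}

Put $h_\gamma^L=\AK(h_L)\circ\Phi_L$ and $h'_\gamma=\AK(\Ad V\otimes h)\circ\Phi_{\cK_G}$, and let $q\in\cK_G$ be a rank one projection. The formula in Lemma \ref{lem:Fell} shows that the following diagram of $*$-homomorphisms commutes:
\begin{equation}\label{eq:tower}
\begin{tikzcd}[column sep=5em]
L_{\max}(G)\ar[r,"h_L"]\ar[d,"\theta"']&L_r(\Gamma)\ar[d,"\theta"]\\
\AK(L_{\max}(G))\ar[r,"\AK(h_L)"]&\AK(L_r(\Gamma))\\
\Sigma^2L_r(G)\ar[r,"h_\gamma^L"]\ar[u,"\Phi_L"]\ar[d,"\ev"']&\AK(L_r(\Gamma))\ar[u,"\id"']\ar[d,"\AK(\ev)"]\\
\Sigma^2\cK_G\otimes C_r^*(G)\ar[r,"h'_\gamma"]&\AK(\cK_\Gamma\otimes C_r^*(\Gamma))\\
\Sigma^2C_r^*(G)\ar[r,"h_\gamma"]\ar[u]&\AK(C_r^*(\Gamma)).\ar[u]
\end{tikzcd}
\end{equation}
The two unlabelled arrows are the corner embeddings given by $q$ and $VqV^*$. By Lemmas \ref{lem:swindle} and \ref{lem:PhiL}, every vertical arrow other than the two evaluations induces an isomorphism on $K$-theory. By \eqref{eq:cone} and the five lemma, these arrows identify the $K$-groups of the mapping cones of the first three rows, and likewise of the last two.

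\begin{defn}[\cite{TXY}]
The \emph{$\gamma$-reduced relative assembly map} is
\[
\mu_\gamma\colon K_*^{G,\Gamma}(\uE G,\uE\Gamma)\cong K_*(C_{h_\gamma^L})\xrightarrow{\ \ev_*\ }K_*(C_{h'_\gamma})\cong K_*(C^*_\gamma(G,\Gamma)).
\]
\end{defn}

By Theorem \ref{thm:loc}, the two evaluations in \eqref{eq:tower} induce $\mu_G$ and $\mu_\Gamma$. Naturality of \eqref{eq:cone}, applied to the last three rows of \eqref{eq:tower}, therefore gives the commutative diagram \eqref{eq:ladder}. Its top row is the exact sequence of $C_{h_\gamma^L}$, and its bottom row is that of $C_{h_\gamma}$.

\begin{rmk}
This is the definition of \cite[Section 4.2]{TXY} in the coordinates of Section \ref{sec:loc}; the first isomorphism is the inverse of the map called $\sigma_*$ there. In \cite{TXY} the limit over $s$ is taken last, and $\Sigma^2$ is placed inside the localization algebra as a coefficient algebra. Neither convention affects $K$-theory. Moreover, the argument below applies to any homomorphism in the third column of \eqref{eq:ladder} that makes the diagram commute.
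\end{rmk}

\section{Main results}\label{sec:main}

We first prove a more general statement, which for finitely generated groups is \cite[Theorem 6.1]{TXY}.

\begin{thm}\label{thm:general}
Let $G$ be a countable group with a $\gamma$-element, and let $\Gamma$ be a countable group for which $\mu_\Gamma$ is injective. Then for every homomorphism $h\colon G\to\Gamma$ and $i=0,1$, the map
\[
\mu_\gamma\colon K_i^{G,\Gamma}(\uE G,\uE\Gamma)\to K_i(C^*_\gamma(G,\Gamma))
\]
is injective.
\end{thm}

\begin{proof}
We work in \eqref{eq:ladder}. Suppose that $\mu_\gamma(x)=0$. Then $\mu_G(\rho(x))=0$, so $\rho(x)=0$ by Proposition \ref{prop:key}(2). Hence $x=\iota(y)$ for some $y\in K_{i+1}^\Gamma(\uE\Gamma)$. Since $\iota(\mu_\Gamma(y))=\mu_\gamma(x)=0$, the class $\mu_\Gamma(y)$ lies in the image of $(h_\gamma)_*$. By \eqref{eq:range}, there is $z\in K_{i+1}^G(\uE G)$ with
\[
\mu_\Gamma(y)=(h_\gamma)_*(\mu_G(z))=\mu_\Gamma\big((h_\gamma^L)_*(z)\big).
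\]
Injectivity of $\mu_\Gamma$ gives $y=(h_\gamma^L)_*(z)$. By exactness, $x=\iota(y)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:Tu}, both $G$ and $\Gamma$ have $\gamma$-elements. Proposition \ref{prop:key}(2), applied to $\Gamma$, shows that $\mu_\Gamma$ is injective. Now apply Theorem \ref{thm:general}.
\end{proof}

\end{document}
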